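\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\hh{{\hat h}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\ord}{ord}

\title[Common zeros of iterates: a short proof]
{A short proof of finiteness for common zeros of iterates of rational functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 37P30}
\keywords{arithmetic dynamics, iterated rational functions, canonical heights, common zeros}

\begin{document}

\begin{abstract}
Let $f,g,c\in\C(X)$, with $f$ and $g$ compositionally independent. Noytaptim and Zhong showed that the equations $f^n(\lambda)=g^n(\lambda)=c(\lambda)$, $n\geq1$, have only finitely many solutions $\lambda$ in total, unless $(f,g)$ belongs to one of two families of pairs of M\"obius transformations. We give a short proof of their results. For M\"obius transformations we use the Skolem--Mahler--Lech theorem and compare zeros and poles. In higher degree, one determinant estimate replaces arithmetic equidistribution, and there is no need to discuss isotriviality or to invoke the Tits alternative.
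\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical background.}
Bugeaud, Corvaja, and Zannier \cite{BCZ03} proved that $\gcd(a^n-1,b^n-1)$ grows subexponentially when $a,b\geq 2$ are multiplicatively independent integers. For nonconstant multiplicatively independent complex polynomials, Ailon and Rudnick \cite{AR04} found that all these greatest common divisors divide one nonzero polynomial. Ostafe \cite{Os16} asked what happens when powers are replaced by iterates. Below, $f^n$ is the $n$-th iterate of $f$.

\begin{defn}
We call $f,g\in\C(X)$ \emph{compositionally independent} if distinct words in $f$ and $g$ give distinct maps, that is, if $f$ and $g$ freely generate a semigroup under composition.
\end{defn}

Hsia and Tucker \cite{HT17} treated polynomials and raised the following problem.

\begin{question}\cite[Question 18]{HT17}\label{qu: HT}
Given $f,g,c\in\C(X)$ with $f$ and $g$ compositionally independent, must the set of $\lambda\in\C$ satisfying $f^n(\lambda)=g^n(\lambda)=c(\lambda)$ for some $n\geq1$ be finite?
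\end{question}

Noytaptim and Zhong \cite{NZ25} settled it. Their treatment of automorphisms combines the $S$-unit theorem, a long series of asymptotic expansions, and a specialization argument. In higher degree they use equidistribution on the Berkovich line, Baker's theorem on non-isotrivial maps \cite{Ba09}, and the Tits alternative of Bell, Huang, Peng, and Tucker \cite{BHPT24}. Yang and Zhong \cite{YZ26} later gave a second proof for automorphisms. It goes through a classification for the more general system $f^m=c_1$, $g^n=c_2$, which rests on the Mordell--Lang theorem for tori and on work of Zannier.

\subsection{Statement of main results.}
We reprove both main theorems of \cite{NZ25}, keeping their numbering. The first is stated with the corrected list of exceptions, as in \cite{YZ26}.

\begin{thm}\label{thm: linear}
Let $f,g\in\Aut(\P^1_\C)$ be compositionally independent and let $c\in\C(X)$. Suppose that infinitely many $\lambda\in\C$ satisfy
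\[
f^n(\lambda)=g^n(\lambda)=c(\lambda)
\]
for some $n\geq1$. Then a single change of coordinate on $\P^1$ brings $(f,g)$ to one of the following forms:
\begin{enumerate}
\item $\bigl(\alpha X+\beta,\ X/(\gamma X+\delta)\bigr)$, where $\alpha,\beta,\gamma,\delta\in\C^*$ and $\alpha/\delta$ or $\alpha\delta$ is a root of unity;
\item $(\alpha X+\beta,\ \delta X+\gamma)$, where $\alpha,\delta\in\C^*$ are not roots of unity, $(\beta,\gamma)\neq(0,0)$, and $\alpha/\delta$ is a root of unity different from $1$, or $\alpha^2/\delta$ or $\delta^2/\alpha$ is a root of unity.
\end{enumerate}
\end{thm}

Examples in \cite{NZ25} show that both families contain counterexamples to Question \ref{qu: HT}. In higher degree there are no exceptions, and the two exponents may differ.

\begin{thm}\label{thm: nonlinear}
Let $f,g\in\C(X)$ be compositionally independent, with $\max(\deg f,\deg g)\geq2$. Let $c\in\C(X)$ be different from $f^m$ and $g^m$ for every $m\geq1$. Then the set of $\lambda\in\C$ satisfying
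\[
f^m(\lambda)=g^n(\lambda)=c(\lambda)
\]
for some $m,n\geq1$ is finite.
\end{thm}

\subsection{Proof strategy.}
For Theorem \ref{thm: linear} we start from the observation of Yang and Zhong \cite{YZ26} that the solutions give points $(\alpha^n,\delta^n)$ on a fixed rational curve $(P,Q)$. Since both coordinates have the same exponent $n$, the Skolem--Mahler--Lech theorem suffices to give $P^a=Q^b$. A few lines on the zeros and poles of $P$ and $Q$ then determine $a/b$. No coefficient expansions are needed, and we work over $\C$ throughout.

For Theorem \ref{thm: nonlinear}, the solutions have small canonical height for both maps, as in \cite{HT17}. We use a height of Moriwaki's type \cite{Mo00}, which has the Northcott property over every finitely generated field of characteristic $0$, so isotriviality plays no role. The main step, Proposition \ref{prop: heights}, says that the local canonical heights of $f$ and $g$ then differ by constants. Results of this kind are known through equidistribution \cite{BD11,PST12,NZ25}. The proof given here uses only linear algebra, Cauchy's inequality and Fatou's lemma, and treats all places alike. Its ancestors are the bases built from iterates in \cite{Ba06,BR06}, the duality of minors in \cite{BV83}, and the comparison of heights by auxiliary polynomials in \cite{Ha17}.

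Finally, we exhibit a relation $uw=wu$ between two words. The use of a finite orbit comes from \cite{BHPT24}, and the argument with a parabolic germ is due to Levin \cite{Le90} and Ye \cite{Ye15}. We give this step in full. Because one relation is enough, power maps, Chebyshev polynomials and Latt\`es maps need no separate treatment.

\section{Preliminaries}

\subsection{Absolute values over finitely generated fields.}
We recall an explicit case of the construction in \cite{Mo00} and \cite[Chapter 3]{CM20}. Let $k=\Q(T_1,\dots,T_r)$ with $r\geq0$. For nonzero $P\in\Z[T_1,\dots,T_r]$, let $\mathrm m(P)$ be the mean of $\log|P|$ over the torus $|z_1|=\dots=|z_r|=2$. Jensen's formula gives $\mathrm m(P)\geq(\deg_{T_i}P)\log2$ for each $i$, and $\mathrm m(P)>0$ unless $P=\pm1$. By Mahler's bound for the coefficients, only finitely many $P$ have $\mathrm m(P)$ below a given number.

The measure space $M_k$ of places of $k$ has two parts.
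\begin{itemize}
\item Each prime element $P$ of $\Z[T_1,\dots,T_r]$, up to sign, gives a place $v$ of mass $1$, with $|a|_v=\exp(-\mathrm m(P)\ord_Pa)$. We let $\C_v$ be a completed algebraic closure of the completion $k_v$.
\item Each point $z$ of the torus with algebraically independent coordinates gives an archimedean place $v$, namely the embedding $a\mapsto a(z)$ of $k$ in $\C_v=\C$. These places carry the Haar probability measure.
\end{itemize}
A place of a finite extension $K/k$ is a place $v$ of $k$ together with a $k$-embedding $K\to\C_v$. Sharing the mass equally among the $[K:k]$ embeddings gives a measure space $M_K$, whose archimedean part again has mass $1$. For $a\in K^*$ the function $\log|a|_v$ is integrable, and unique factorization, applied to the norm of $a$, gives the product formula $\int_{M_K}\log|a|_v\,dv=0$.

Write $\|\cdot\|_v$ for the maximum norm. The height of a point $x\in\P^n(K)$ with coordinate vector $Z$ is
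\[
h(x)=\int_{M_K}\log\|Z\|_v\,dv\geq0.
\]
It does not depend on $Z$ or $K$. If $x\in\P^n(k)$ has coprime coordinates $P_i\in\Z[T_1,\dots,T_r]$, then $h(x)\geq\mathrm m(P_i)$ for each nonzero $P_i$. Passing to minimal polynomials as usual \cite[Theorem 3.5.3]{CM20}, we obtain the \emph{Northcott property}: only finitely many points of $\P^n(\overline k)$ have bounded height and bounded degree over $k$.

\subsection{Canonical heights.}
Let $f\in K(X)$ have degree $d\geq2$, and fix a homogeneous lift $F$ of $f$ over $K$. The usual resultant estimate \cite[Chapters 3 and 5]{Si07} gives
\[
\bigl|\log\|F(Z)\|_v-d\log\|Z\|_v\bigr|\leq\kappa_v\qquad(Z\in\C_v^2\setminus\{0\}).
\]
Here we may take $\kappa_v$ to be a constant multiple of $\iota_v+\sum_a|\log|a|_v|$, where $a$ runs over the resultant and the nonzero coefficients of $F$, and $\iota_v$ is $1$ at archimedean places and $0$ elsewhere. Thus $\kappa_v$ is integrable, and we may assume $\kappa_v\geq\iota_v$. By telescoping, the limit $H_{f,v}(Z)=\lim_j d^{-j}\log\|F^j(Z)\|_v$ exists, is continuous in $Z$, and satisfies
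\begin{equation}\label{eq: tate}
\bigl|\log\|F^j(Z)\|_v-d^jH_{f,v}(Z)\bigr|\leq\kappa_v\qquad(j\geq0).
\end{equation}
For $z\in\C_v$ we abbreviate $H_{f,v}(z,1)$ to $H_{f,v}(z)$.

The canonical height of $x\in\P^1(\overline K)$ is $\hh_f(x)=\int H_{f,v}(Z)\,dv$, where $Z$ is a coordinate vector of $x$ and the integral is over the places of a finite extension of $K$ containing its entries. We have $\hh_f\geq0$, $\hh_f=h+O(1)$ and $\hh_f\circ f=d\,\hh_f$. In particular, $\hh_f$ vanishes at periodic points.

\subsection{Results from complex dynamics.}\label{sec: complex}
A map $f\in\C(X)$ of degree $d\geq2$ has an equilibrium measure $\mu_f$ \cite{FLM83,Lj83,HP94}. This is a probability measure on $\P^1(\C)$ without atoms, equal to $\frac1{2\pi}\Delta H_f$ on $\C$. Its support is the Julia set, which is $f$-invariant and contains periodic points. For Borel sets $E$,
\begin{equation}\label{eq: balanced}
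\mu_f(f^{-1}(E))=\mu_f(E),\qquad \mu_f(f(E))=d\,\mu_f(E)\ \text{ if $f|_E$ is injective}.
\end{equation}

We also use the Leau--Fatou flower theorem \cite[\S10]{Mi06}. Let $\theta\neq\mathrm{id}$ be a holomorphic germ with $\theta(q)=q$ and $\theta'(q)=1$. Then there are finitely many open sets, called petals, which lie as close to $q$ as we wish and cover a punctured neighborhood of $q$. Each petal is mapped into itself by $\theta$ or by $\theta^{-1}$, and on it the iterates of that map tend to $q$ locally uniformly.

\subsection{The Skolem--Mahler--Lech theorem.}
We need the following standard form.

\begin{thm}[\cite{Lec53}]\label{thm: SML}
Let $R_1,\dots,R_t\in\C[X]$ be nonzero, with $t\geq1$, and let $\omega_1,\dots,\omega_t\in\C^*$. If no quotient $\omega_i/\omega_j$ with $i\neq j$ is a root of unity, then $\sum_jR_j(n)\omega_j^n=0$ for only finitely many integers $n\geq1$.
\end{thm}

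\section{Proof of Theorem \ref{thm: linear}}

Throughout this section $f,g,c$ satisfy the hypotheses of Theorem \ref{thm: linear}. We regard $\lambda$ as a point of $\P^1(\C)$, so that we may change coordinates freely.

By independence, $f$ and $g$ have infinite order and do not commute, and $f^n\neq g^n$ for all $n\geq1$. Each $n$ therefore accounts for at most two solutions. So there are infinitely many distinct points $\lambda_i\notin\Fix(f)\cup\Fix(g)$ and distinct integers $n_i\geq 1$ with
\[
f^{n_i}(\lambda_i)=g^{n_i}(\lambda_i)=c(\lambda_i).
\]
The points $c(\lambda_i)$ also lie outside $\Fix(f)\cup\Fix(g)$.

If $f$ has two fixed points, let $\varphi$ be a M\"obius transformation having them as its zero and pole. Then $\varphi\circ f=\alpha\varphi$, with $\alpha$ not a root of unity. If $f$ is parabolic, choose a M\"obius transformation $\varphi$ with $\varphi\circ f=\varphi+1$. In the two cases respectively, put
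\[
P=\frac{\varphi\circ c}{\varphi}\qquad\text{or}\qquad P=\varphi\circ c-\varphi .
\]
Then $P(\lambda_i)=\alpha^{n_i}$ or $P(\lambda_i)=n_i$, so $P$ is a nonconstant rational function. Define $\psi$, $\delta$ and $Q$ from $g$ in the same way.

\begin{lem}\label{lem: relation}
Either $f$ and $g$ are both parabolic, or neither is. In the second case there are nonzero integers $a,b$ with $\alpha^a=\delta^b$ and $P^a=Q^b$.
\end{lem}

\begin{proof}
Since $\C(X)$ has transcendence degree one, $R(P,Q)=0$ for some nonzero polynomial $R$. If only one of the maps is parabolic, say $f$, then $R(n_i,\delta^{n_i})=0$ for all $i$, contrary to Theorem \ref{thm: SML}.

If neither is parabolic, then $R(\alpha^{n_i},\delta^{n_i})=0$ for all $i$. By Theorem \ref{thm: SML}, the values at $(\alpha,\delta)$ of two distinct monomials have a root of unity as their quotient. Hence $\alpha^a=\delta^b$ for some $(a,b)\neq(0,0)$, and $ab\neq0$ because $\alpha$ and $\delta$ are not roots of unity. The functions $P^a$ and $Q^b$ agree at every $\lambda_i$, so they are equal.
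\end{proof}

\begin{lem}\label{lem: disjoint}
If $f$ and $g$ are not parabolic and have no common fixed point, then $\alpha/\delta$ or $\alpha\delta$ is a root of unity.
\end{lem}

\begin{proof}
We show that $|a|=|b|$. If not, we may assume $|a|>|b|$ by symmetry. Since $a\ord_xP=b\ord_xQ$ for every $x$, the function $Q=(\psi\circ c)/\psi$ has no simple zero or pole. Hence $c$ maps $\Fix(g)$ into $\Fix(g)$. As $c(\lambda_i)\notin\Fix(g)$, the map $c$ is nonconstant.

Let $x$ be a zero or pole of $\varphi\circ c$. Then $c(x)\in\Fix(f)$, so $c(x)\notin\Fix(g)$, and so $x\notin\Fix(g)$. Thus $\ord_xQ=0$. It follows that $\ord_xP=0$, that is, $\ord_x(\varphi\circ c)=\ord_x\varphi$. Now $\varphi\circ c$ has at least one zero and one pole, while $\varphi$ has exactly one of each. The two functions therefore have the same divisor, and $P$ is constant. This is a contradiction.
\end{proof}

\begin{lem}\label{lem: common}
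If $f$ and $g$ are not parabolic and have a common fixed point, then $(f,g)$ is conjugate to a pair in family \textup{(2)}.
\end{lem}

\begin{proof}
The maps share only one fixed point, since they do not commute. Choose the coordinate so that
\[
f=\alpha X,\qquad g=\delta(X-1)+1,
\]
and take $\varphi=X$ and $\psi=X-1$. Then $P=c/X$ and $Q=(c-1)/(X-1)$, so
\begin{equation}\label{eq: PQ}
XP-(X-1)Q=1.
\end{equation}
If $\alpha=\delta$, then $P$ and $Q$ agree at every $\lambda_i$, and \eqref{eq: PQ} gives $P=Q=1$. Hence $\alpha\neq\delta$. If $ab<0$, then $f^{|a|}\circ g^{|b|}$ and $g^{|b|}\circ f^{|a|}$ are translations, and they commute, contrary to independence. So we may take $a,b>0$. If $a=b$, then $\alpha/\delta$ is a root of unity different from $1$, and we are done.

By symmetry, it remains to treat $a>b>0$. The functions $P$ and $Q$ have the same zeros, and by \eqref{eq: PQ} none of these lies in $\C$. Thus $P=1/A$ and $Q=1/B$ for nonconstant polynomials $A,B$, with $a\deg A=b\deg B$. Equation \eqref{eq: PQ} becomes
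\[
(X-A)B=(X-1)A.
\]
As $\deg B>\deg A$, the factor $X-A$ is a nonzero constant. Hence $\deg A=1$ and $\deg B=2$. So $a=2b$, and $\alpha^2/\delta$ is a root of unity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: linear}]
Suppose that $f$ and $g$ have a common fixed point. They cannot both be parabolic, since they would commute. Lemmas \ref{lem: relation} and \ref{lem: common} then put them in family (2).

Suppose that they have none. Move a fixed point of $f$ to $\infty$ and a fixed point of $g$ to $0$. Then $f=\alpha'X+\beta$ and $g=X/(\gamma X+\delta')$, with $\beta\gamma\neq0$. If both maps are parabolic, then $\alpha'=\delta'=1$. Otherwise neither is, $\alpha'=\alpha^{\pm1}$ and $\delta'=\delta^{\pm1}$, and Lemma \ref{lem: disjoint} applies. In both cases the pair is in family (1).
\end{proof}

\section{Proof of Theorem \ref{thm: nonlinear}}

In this section $K$ is a finite extension of $k=\Q(T_1,\dots,T_r)$. We begin with the remark of Hsia and Tucker that solutions are small.

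\begin{lem}\label{lem: small}
Let $f,c\in K(X)$ with $d=\deg f\geq2$. If $\lambda_i\in\overline K$ satisfy $f^{m_i}(\lambda_i)=c(\lambda_i)$ and $m_i\to\infty$, then $\hh_f(\lambda_i)\to0$.
\end{lem}

\begin{proof}
We have $d^{m_i}\hh_f(\lambda_i)=\hh_f(c(\lambda_i))\leq(\deg c)\,\hh_f(\lambda_i)+O(1)$.
\end{proof}

For the next result we write an iterate of $g$ in a basis made from an iterate of $f$. Common small points force the coefficients to have small height. On the other hand, the coefficients must be large at any place where $H_{g,v}$ exceeds $H_{f,v}$ somewhere.

\begin{prop}\label{prop: heights}
Let $f,g\in K(X)$ have degree at least $2$. Suppose that $\hh_f+\hh_g$ tends to $0$ along a sequence of distinct points of $\overline K$. Then $H_{g,v}-H_{f,v}$ is constant for almost every $v\in M_K$, and $\hh_f=\hh_g$.
\end{prop}

\begin{proof}
Let $F,G$ be the lifts of $f,g$, and choose $\kappa_v$ so that \eqref{eq: tate} holds for both. Implied constants below depend only on these data.

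\smallskip
\noindent\textbf{Step I: a vector of minors.}
Let $l$ be large. Put $n=\deg g^l$ and $(\Psi_0,\Psi_1)=G^l(X,1)$. Choose $j$ so that $D=\deg f^j$ satisfies $\sqrt n\leq D<(\deg f)\sqrt n$, and put $(\Phi_0,\Phi_1)=F^j(X,1)$. Let $t$ be the least integer with $tD\geq n+n^{3/4}$, and set $N=tD$ and $s=N-n$. As $l\to\infty$,
\[
D+t=O(n^{1/2}),\qquad s/n^{3/4}\to1,\qquad N/n\to1.
\]

Let $V_N$ be the space of polynomials over $K$ of degree less than $N$. It contains the $N$ polynomials
\[
X^a\,\Phi_0^{b}\,\Phi_1^{t-1-b}\qquad(0\leq a<D,\ 0\leq b<t),
\]
which we call $E_1,\dots,E_N$. They form a basis of $V_N$, because $1,X,\dots,X^{D-1}$ are linearly independent over $K(\Phi_0/\Phi_1)$. Applying \eqref{eq: tate} to $F^0$ and $F^j$ gives
\begin{equation}\label{eq: basis}
\log|E_i(z)|_v\leq(N-1)H_{f,v}(z)+(D+t)\kappa_v\qquad(z\in\C_v).
\end{equation}

Use this basis to identify $V_N\oplus V_N$ with $K^{2N}$. Let $W$ be the $s$-dimensional subspace spanned by the vectors
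\[
(X^i\Psi_0,\ X^i\Psi_1)\qquad(0\leq i<s).
\]
Let $p$ be the vector of maximal minors of the $s\times2N$ matrix with these rows, and put
\[
\rho_l(v)=\frac{\log\|p\|_v}{sn}.
\]

\smallskip
\noindent\textbf{Step II: a global upper bound.}
The polynomials $\Psi_0,\Psi_1$ are coprime, and the larger of their degrees is $n$. Hence $W$ consists of the pairs $(B_0,B_1)\in V_N\oplus V_N$ with $B_0\Psi_1-B_1\Psi_0=0$. The left side has degree less than $N+n$, so its vanishing can be tested at any $N+n$ distinct points.

Choose these points $\lambda\in\overline K$ with $\hh_f(\lambda)+\hh_g(\lambda)\leq1/N$. Then $W\otimes_K\overline K$ is the kernel of the $(N+n)\times2N$ matrix with rows
\[
\bigl(E_1\Psi_1,\dots,E_N\Psi_1,\,-E_1\Psi_0,\dots,-E_N\Psi_0\bigr)(\lambda).
\]
This matrix has rank $2N-s=N+n$. By the duality of Pl\"ucker coordinates \cite[\S2.8]{BG06}, its maximal minors are, up to order and signs, proportional to the entries of $p$. By \eqref{eq: tate} and \eqref{eq: basis}, each row has height at most
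\[
(N-1)\hh_f(\lambda)+n\hh_g(\lambda)+(D+t+1)\int\kappa_v\,dv=O(n^{1/2}).
\]
Expanding the minors, we find that $h(p)$ is at most the sum of the heights of the rows plus $\log((N+n)!)$. So $h(p)=O(n^{3/2})$, and
\begin{equation}\label{eq: upper}
\int_{M_K}\rho_l(v)\,dv=\frac{h(p)}{sn}=O(n^{-1/4}).
\end{equation}

\smallskip
\noindent\textbf{Step III: a local lower bound.}
Fix a place $v$, a point $x\in\C_v$ and a radius $0<\eta\leq1$. Let $S$ be the supremum of $H_{f,v}$ on the disc $|z-x|_v\leq\eta$. Let $\Psi$ be whichever of $\Psi_0,\Psi_1$ is larger at $x$, so that $\log|\Psi(x)|_v\geq nH_{g,v}(x)-\kappa_v$.

Consider the $s\times s$ matrix whose rows list the first $s$ Taylor coefficients at $x$ of $\Psi,X\Psi,\dots,X^{s-1}\Psi$. Replacing $X^i$ by $(X-x)^i$ makes it triangular without changing its determinant, which is therefore $\Psi(x)^s$. The matrix is also the product of two matrices: the $s\times N$ matrix of coordinates of the $X^i\Psi$, and the $N\times s$ matrix of Taylor coefficients of $E_1,\dots,E_N$. The maximal minors of the first are entries of $p$.

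By the Cauchy--Binet formula, $\Psi(x)^s$ is thus a sum of at most $\binom Ns s!\leq N^s$ terms. Each term is, up to sign, an entry of $p$ times $s$ Taylor coefficients of order less than $s$. Cauchy's inequality holds in every $\C_v$. Together with \eqref{eq: basis}, it bounds the logarithm of the absolute value of each such coefficient by
\[
(N-1)S+(D+t)\kappa_v+s\log(1/\eta).
\]
The number of terms matters only at archimedean places, where $\kappa_v\geq1$. Taking logarithms and dividing by $sn$, we obtain
\begin{equation}\label{eq: lower}
\rho_l(v)\geq H_{g,v}(x)-\frac{N-1}{n}\,S-\frac{D+t+1+\log N}{n}\,\kappa_v-\frac sn\log\frac1\eta .
\end{equation}

\smallskip
\noindent\textbf{Step IV: passing to the limit.}
For $x=0$ and $\eta=1$ we have $H_{g,v}(x)\geq-\kappa_v$ and $S\leq\kappa_v$. So once $l$ is large, \eqref{eq: lower} gives $\rho_l(v)\geq-4\kappa_v$ for all $v$. By Fatou's lemma and \eqref{eq: upper}, the function $\rho=\liminf_l\rho_l$ is integrable and $\int\rho\leq0$. Letting $l\to\infty$ and then $\eta\to0$ in \eqref{eq: lower} gives
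\[
H_{g,v}(x)-H_{f,v}(x)\leq\rho(v)\qquad(v\in M_K,\ x\in\C_v).
\]
Exchanging $f$ and $g$ gives an integrable $\rho'$ with $\int\rho'\leq0$ and $H_{f,v}-H_{g,v}\leq\rho'(v)$. Then $\rho+\rho'\geq0$, so $\rho+\rho'=0$ almost everywhere and $\int\rho=\int\rho'=0$. Hence for almost every $v$, the difference $H_{g,v}-H_{f,v}$ equals $\rho(v)$ on $\C_v$, and by continuity on all of $\P^1(\C_v)$. Integrating gives $\hh_g-\hh_f=\int\rho=0$.
\end{proof}

\begin{prop}\label{prop: relation}
Under the hypotheses of Proposition \ref{prop: heights}, $f$ and $g$ are not compositionally independent.
\end{prop}

\begin{proof}
Choose an archimedean place at which $H_{g,v}-H_{f,v}$ is constant, and extend it to an embedding $\overline K\subset\C$. Relations between words do not depend on the embedding. Taking Laplacians shows that $\mu_f=\mu_g$. Call this measure $\mu$ and its support $J$. The set $J$ contains a periodic point of $f$, which is defined over a finite extension $L$ of $K$. Since $\hh_f=\hh_g$, the nonempty set
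\[
\{x\in J\cap\P^1(L):\hh_f(x)=0\}
\]
is mapped into itself by $f$ and $g$. It is finite by the Northcott property.

Take a minimal nonempty subset stable under $f$ and $g$, and a point $q$ in it. By minimality, $f(q)$ and $g(q)$ can each be sent back to $q$ by a word in $f$ and $g$. So $q$ is fixed by a word $u$ whose rightmost letter is $f$, and by a word $w$ whose rightmost letter is $g$. The words $uw$ and $wu$ are distinct. We claim that they give the same map.

Every word in $f$ and $g$ satisfies \eqref{eq: balanced} for the measure $\mu$, with $d$ its degree. If $u'(q)=0$, then the images $u^i(U)$ of a small disc $U$ around $q$ shrink to $q$. This gives $\mu(U)\leq\mu(u^i(U))\to0$, contrary to $q\in J$. Hence $u'(q)\neq0$, and likewise $w'(q)\neq0$.

The germ $\theta=(uw)^{-1}\circ(wu)$ at $q$ is therefore defined, and $\theta'(q)=1$. It preserves $\mu$ near $q$, because $uw$ and $wu$ have the same degree. Suppose that $\theta\neq\mathrm{id}$, and apply the flower theorem. A compact subset of a petal has the same measure as its images under the iterates of $\theta$ or of $\theta^{-1}$. These shrink to $q$, so the measure is $0$. Thus $\mu$ vanishes near $q$, again contrary to $q\in J$. So $\theta=\mathrm{id}$ and $uw=wu$.
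\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: nonlinear}]
We may assume $\deg f\geq2$. By independence, $g$ is nonconstant. Let $K$ be the field generated by the coefficients of $f$, $g$ and $c$. Suppose that there are infinitely many distinct $\lambda_i$ with $f^{m_i}(\lambda_i)=g^{n_i}(\lambda_i)=c(\lambda_i)$. Each of the equations $f^m=c$ and $g^n=c$ has finitely many solutions, all algebraic over $K$. Hence $\lambda_i\in\overline K$ and $m_i,n_i\to\infty$. Lemma \ref{lem: small} gives $\hh_f(\lambda_i)\to0$.

\smallskip
\noindent\textbf{Case I: $\deg g=1$.} We argue as in \cite[Proposition 9]{HT17}. The equation $g^{n_i}(\lambda_i)=c(\lambda_i)$ gives $[K(\lambda_i):K]\leq\deg c+1$. As the $\lambda_i$ have bounded height, this contradicts the Northcott property.

\smallskip
\noindent\textbf{Case II: $\deg g\geq2$.} Lemma \ref{lem: small} also gives $\hh_g(\lambda_i)\to0$. Proposition \ref{prop: relation} now contradicts the independence of $f$ and $g$.
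\end{proof}

\begin{rmk}
The proof uses only that $f^{m_i}\neq c$ and $g^{n_i}\neq c$ for the exponents that occur. When $m_i=n_i$, this excludes at most two exponents $n$, and each of these contributes finitely many $\lambda$ because $f^n\neq g^n$. So for $\max(\deg f,\deg g)\geq2$, Question \ref{qu: HT} has a positive answer for every $c$.
\end{rmk}

\end{document}
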